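# Erlangen theorems for definable geometries without finiteness or collinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madarász, Stannett and Székely proved that, in a coordinate geometry with finitely many field-definable relations, the definable relations are exactly the invariant field-definable ones. Over real closed fields, and over algebraically closed fields of characteristic zero, we remove the finiteness hypothesis and allow any infinite definable set of points. We also replace definability of collinearity by a necessary and sufficient condition. Over every field with more than two elements, we classify all field-definable coordinate geometries by filters of definable affine groups. This settles the three open problems of their paper: all three have positive answers over real closed and algebraically closed fields, and negative answers in general, even over ordered subfields of ℝ.

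## 1. Introduction

Let 𝔉 be a field with universe F, possibly with extra structure such as an order. *Definable* means definable without parameters unless parameters are mentioned.

Let X ⊆ Fᵐ be definable. An *𝔉-structure on X* is a relational structure M with universe X whose basic relations are definable in 𝔉. There may be infinitely many basic relations. The relations definable in M are its *concepts*, and they form the set Conc M. We call M *finitely based* if some reduct with finitely many basic relations has the same concepts.

For a group Γ of permutations of X, let Inv Γ be the set of 𝔉-definable relations R on X that Γ preserves, meaning γR = R for all γ ∈ Γ. Always Conc M ⊆ Inv(Aut M).

### Previous results

Let 𝔉 be a field with more than two elements or an ordered field, and let d ≥ 2. A *field-definable coordinate geometry* is an 𝔉-structure G on Fᵈ in which collinearity Col (in the ordered case, betweenness Bw) is a concept. It is *FFD* if it has finitely many basic relations. Write AffAut G for its group of affine automorphisms.

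The main theorem of Madarász, Stannett and Székely [MSS, Theorem 5.1.2] says that every FFD geometry satisfies

$$\operatorname{Conc}G=\operatorname{Inv}(\operatorname{Aut}G)=\operatorname{Inv}(\operatorname{AffAut}G).\tag{$*$}$$

They pose three problems.

1. Do this theorem and its consequences hold for all field-definable coordinate geometries?
2. Do the concept-sets of FFD geometries form a lattice?
3. Are these concept-sets closed under binary intersection?

Stannett [St, Theorem 6.1] extended (∗) to expanded fields. He assumes finitely many basic relations and *semilinear faithfulness*: in every ultrapower, each automorphism of the geometry is an affine automorphism composed with an automorphism of the expanded field. He also records an analogous conditional principle for non-affine structures.

### New results

A *definable transformation group* of X is a group of permutations of X whose elements are the members of an 𝔉-definable family of maps.

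**Theorem A.** *Let 𝔉 be a real closed field or an algebraically closed field of characteristic zero, with no extra structure except possibly the order. Let X ⊆ Fᵐ be infinite and definable, and let M be any 𝔉-structure on X. The following are equivalent.*

- *(a) With parameters, M interprets a field K and defines an injection X → Kⁿ for some n. In the real closed case we require that −1 is not a square in K.*
- *(b) Every relation on X definable with parameters in 𝔉 is definable with parameters in M.*
- *(c) Conc M = Inv Γ for some definable transformation group Γ of X.*

*If these hold, then M is finitely based and*

$$\operatorname{Conc}M=\operatorname{Inv}(\operatorname{Aut}M)=\operatorname{Inv}\Gamma .$$

*The group Γ is unique: it consists of the automorphisms of M that are definable with parameters in 𝔉. Moreover, Aut M = Γ ∘ Aut 𝔉, where Aut 𝔉 acts coordinatewise.*

Condition (a) says only that coordinates can be introduced after choosing finitely many points. It holds for affine, projective and real Möbius geometry, and for all their expansions by definable relations.

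Next let 𝔉 be any expansion of a field with more than two elements, and let d ≥ 2. For Y ⊆ Fⁿ define the affinely invariant relation

$$Y^\sharp=\{(p,\,q,\,p+t_1(q-p),\dots,p+t_n(q-p)) : p\ne q\in F^d,\ t\in Y\}.$$

Call an 𝔉-structure G on Fᵈ *admissible* if Col is a concept and Y♯ is a concept for each non-ring symbol Y of 𝔉. Here functions and constants are identified with their graphs. For fields and ordered fields, the admissible structures are exactly the field-definable coordinate geometries (Lemma 2).

Let 𝒟 be the set of definable subgroups of the affine group Aff_d(F). A *filter* is a nonempty subset of 𝒟 closed under binary intersections and under passing to larger members of 𝒟. For an 𝔉-definable relation R, let Stab R ∈ 𝒟 be its affine stabilizer. Let Φ(G) be the filter generated by the stabilizers of the basic relations of G.

**Theorem B.** *In parts 1–3, G ranges over admissible structures.*

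1. *A relation R is a concept of G if and only if R is definable in 𝔉 and Stab R ∈ Φ(G).*
2. *The map Conc G ↦ Φ(G) is an order isomorphism onto the set of all filters. If the language of 𝔉 is finite, G is finitely based exactly when Φ(G) is principal.*
3. *G satisfies (∗) if and only if every member of 𝒟 containing AffAut G belongs to Φ(G). This holds if G has finitely many basic relations. It holds for every G if 𝔉 is o-minimal, ω-stable or ω-saturated.*
4. *For an 𝔉-structure on Fᵈ that has finitely many basic relations and defines Col, admissibility, semilinear faithfulness and (∗) are equivalent.*

Thus Stannett's sufficient condition is also necessary, and it can be stated without ultrapowers.

For a field or ordered field 𝔉 and a fixed d ≥ 2, consider three properties.

- **(Fin)** Every field-definable coordinate geometry on Fᵈ is finitely based.
- **(Erl)** Every field-definable coordinate geometry on Fᵈ satisfies (∗).
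- **(Lat)** The FFD concept-sets on Fᵈ form a lattice.

Let T ⊂ ℝ be the field of all totally real algebraic numbers.

**Theorem C.** *(Lat) holds if and only if the FFD concept-sets are closed under binary intersection. (Fin) implies (Erl) and (Lat). For every d ≥ 2, all five combinations allowed by this implication occur:*

| | 𝔉 | Fin | Erl | Lat |
|---|---|---|---|---|
| 1 | real closed, algebraically closed, or finite with more than two elements | yes | yes | yes |
| 2 | a number field, with or without an order | no | no | yes |
| 3 | a finite extension of ℚₚ, or T with or without its order | no | no | no |
| 4 | an ω-saturated elementary extension of a structure in row 2 | no | yes | yes |
| 5 | an ω-saturated elementary extension of a structure in row 3 | no | yes | no |

The positive result for real closed fields has the following converse.

**Theorem D.** *An ordered field satisfying (Fin) in every dimension contains a real closure of ℚ. Hence an ordered field algebraic over ℚ satisfies (Fin) in every dimension if and only if it is real closed.*

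**Sources of the methods.** Section 4 uses the classical coordinatization of von Staudt and Hilbert. Recovering a group from a family of coordinate systems is the idea behind the binding groups of Zilber, Poizat and Hrushovski; see [Hr]. Condition (b) is *fullness* in the sense of Castle and Hasson [CH]. The equivalence of (a) and (b), and the factorization of automorphisms, follow known patterns [Po, PPS, CH]. The contributions of Theorem A are the parameter-free description (c) and the finite basis.

## 2. A definability lemma

Let M be an 𝔉-structure on X ⊆ Fᵐ. An *atlas* for M consists of:

- a concept P ⊆ Xᵏ and an element a ∈ P;
- for each b ∈ P, a structure K_b in the language of 𝔉 and a map c_b: X → (K_b)ᵐ, both interpreted in M by fixed formulas whose only parameter is b;
- isomorphisms ι_b: K_b → 𝔉.

Put g_b = ι_b ∘ c_b: X → Fᵐ, with ι_b applied coordinatewise. We require g_a to be the inclusion map. No definability is required of the ι_b.

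For a finite set S of concepts, let P_S be the set of b ∈ P for which g_b is a permutation of X preserving every member of S.

**Lemma 1.** *P_S is a concept of M. Every 𝔉-definable relation on X preserved by all g_b with b ∈ P_S is a concept of M.*

*Proof.* For every formula ρ of 𝔉,

$$\mathfrak F\models\rho(g_b\bar x)\iff K_b\models\rho(c_b\bar x).$$

The right side is expressed by a formula of M in the variables b and x̄.

Let ξ define X in 𝔉. Then g_b is a permutation of X exactly when c_b is injective with image ξ(K_b). If U ∈ S is defined in 𝔉 by ρ_U, this permutation preserves U exactly when

$$\forall\bar x\,\bigl(U(\bar x)\leftrightarrow K_b\models\rho_U(c_b\bar x)\bigr).$$

Thus P_S is a concept. It is nonempty, since it contains a.

Suppose R is defined in 𝔉 by ρ and is preserved by all g_b with b ∈ P_S. Then

$$R(\bar x)\iff\exists b\in P_S\ \bigl(K_b\models\rho(c_b\bar x)\bigr),$$

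which defines R in M. ∎

## 3. Proof of Theorem A

The order of a real closed field is definable, so we regard 𝔉 as a pure field. We use three published facts, which also hold in every elementary extension of 𝔉.

- **(F1)** Every definable equivalence relation on a definable set is the kernel of a definable map to some Fⁿ, and likewise with parameters. This is elimination of imaginaries [Ma].
- **(F2)** Groups definable in o-minimal or ω-stable structures satisfy the descending chain condition on subgroups definable with parameters [Pi, Po].
- **(F3)** An infinite field definable with parameters in 𝔉 is isomorphic to F or F(√−1) by a map definable with parameters [OPP, Po].

By (F1), a definable transformation group can be identified with a definable group acting faithfully and definably.

An infinite set Z ⊆ F definable with parameters contains an interval or is cofinite. In either case every element of F has the form (z₁−z₂)/(z₃−z₄) with zᵢ ∈ Z and z₃ ≠ z₄. Applying this to fixed fields (which contain ℚ) and to coordinate projections gives:

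- **(F4)** The identity is the only automorphism of F definable with parameters. Every infinite definable Y ⊆ Fⁿ admits a definable surjection Y⁴ → F.

**(a) ⇒ (b).** Let c: X → Kⁿ be the given injection. The field K is infinite. By (F1), (F3) and the condition on −1, there is an isomorphism ι: K → F definable with parameters in 𝔉.

If R is definable with parameters in 𝔉, so is its image under ι ∘ c. Hence c(R) is definable with parameters in the field K. Therefore R = c⁻¹(c(R)) is definable with parameters in M.

**(b) ⇒ (c), and the finite basis.**

*Step 1: an atlas.* Choose a definable surjection q: X⁴ → F. By (b), finitely many formulas of M, with a parameter tuple a, define:

- the kernel of q;
- the pullbacks under q of the graphs of addition and multiplication;
- the relations q(u) = xᵢ, where u ∈ X⁴, x ∈ X and 1 ≤ i ≤ m.

Let S₀ be the finite set of basic relations occurring in these formulas.

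Let P be the set of tuples b for which the same formulas define an equivalence relation on X⁴, a field K_b on the quotient, and an injection c_b: X → (K_b)ᵐ. In the real closed case, require also that −1 is not a square in K_b. Then P is a concept of the reduct (X, S₀), and a ∈ P.

Each K_b is infinite. By (F1), (F3) and (F4), there is exactly one isomorphism ι_b: K_b → F definable with parameters in 𝔉. The map ι_a is induced by q, so g_a is the inclusion. We thus have an atlas for (X, S) whenever S is a set of basic relations containing S₀.

*Step 2: the family (g_b) is definable in 𝔉.* For a formula ψ(u,t,z), let P_ψ be the definable set of b ∈ P such that, for some tuple z, the formula ψ(·,·,z) defines an isomorphism K_b → F on representatives.

By (F1) and (F3), the sets P_ψ cover P in every elementary extension. By compactness, finitely many of them cover P. By uniqueness of ι_b, we have ι_b([u]) = t if and only if, for one of these finitely many ψ and some z, the formula ψ(·,·,z) defines an isomorphism K_b → F and ψ(u,t,z) holds. This is a parameter-free definition of the family (ι_b), and hence of (g_b).

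*Step 3: the groups.* For a finite set S ⊇ S₀ of basic relations, let Γ_S be the group of permutations of X that preserve each member of S and are definable with parameters in 𝔉. We claim that

$$\Gamma_S=\{g_b:b\in P_S\}.$$

The inclusion ⊇ is immediate. Conversely, let g ∈ Γ_S and put b = g⁻¹a. Since g is an automorphism of (X, S₀), we have b ∈ P, and g induces an isomorphism ḡ: K_b → K_a with ḡ ∘ c_b = c_a ∘ g. The isomorphism ι_a ∘ ḡ is definable with parameters, so it equals ι_b. Hence

$$g_b=\iota_a\circ\bar g\circ c_b=\iota_a\circ c_a\circ g=g.$$

In particular b ∈ P_S, which proves the claim.

By Step 2 and Lemma 1, each Γ_S is a definable transformation group and a definable subgroup of Γ_{S₀}. Lemma 1, applied to (X, S), also gives Inv Γ_S ⊆ Conc(X, S).

*Step 4: stabilization.* By (F2), choose S so that Γ = Γ_S is minimal. Adding any basic relation to S leaves this group unchanged, so Γ ⊆ Aut M. Consequently

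$$\operatorname{Inv}\Gamma\subseteq\operatorname{Conc}(X,S)\subseteq\operatorname{Conc}M\subseteq\operatorname{Inv}(\operatorname{Aut}M)\subseteq\operatorname{Inv}\Gamma .$$

This proves (c), the finite basis, and the displayed equalities of the theorem.

**(c) ⇒ (a), and the description of Γ.** Let Γ be any group as in (c). By (F2), some tuple a ∈ Xᵏ has minimal stabilizer among all finite tuples. This stabilizer fixes every point, so it is trivial.

By (F1), there is a definable map Q: Xᵏ⁺¹ → Fⁿ whose fibres are the Γ-orbits. The map x ↦ Q(a,x) is injective, so the image of Q is infinite. By (F4), there is therefore a definable surjection s: (Xᵏ⁺¹)⁴ → F that is constant on Γ-orbits.

The kernel of s, the pullbacks under s of the field operations, and the relations s(u) = Qᵢ(z) all belong to Inv Γ = Conc M. So M interprets F through s and defines Q. The injection x ↦ Q(a,x) gives (a).

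Both Γ and Aut 𝔉 act by automorphisms of M. Conversely, any α ∈ Aut M induces an automorphism σ of the interpreted field, satisfying

$$s(\alpha u)=\sigma s(u),\qquad Q(\alpha z)=\sigma Q(z).$$

Since Q is definable without parameters, also Q(σz) = σQ(z). Thus β = α ∘ σ⁻¹ satisfies Q(βz) = Q(z). For each x ∈ X there is therefore γ_x ∈ Γ with (βa, βx) = (γ_x a, γ_x x). The stabilizer of a is trivial, so γ_x does not depend on x. Hence β ∈ Γ, and Aut M = Γ ∘ Aut 𝔉.

If α is definable with parameters, then so is σ. In that case σ is the identity by (F4), and α ∈ Γ. This identifies Γ and completes the proof. ∎

**Examples.** Let d ≥ 2. Affine space satisfies (a) by Lemma 2 below.

For projective d-space with collinearity, use parameters to remove a hyperplane, and coordinatize the remaining affine space. A removed point is coded by the normalized direction vector of the line joining it to the origin.

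For the d-sphere over a real closed field, with the relation of lying on a common circle, remove one point. Stereographic projection turns the circles through that point into the lines of Fᵈ.

Some hypothesis on M is needed even for the equality Conc M = Inv(Aut M). The structure (ℝ, +, <, 1), presented relationally, is rigid but does not define multiplication.

## 4. Proof of Theorem B

A *frame* is an affinely independent tuple b = (b₀, …, b_d) in Fᵈ. Let ε = (0, e₁, …, e_d) be the standard frame, and let A_b be the unique affine bijection taking ε to b.

**Lemma 2.** *Every admissible structure has an atlas in which P is the set of frames, a = ε, and g_b = A_b⁻¹. Over a field or ordered field, the admissible structures are the field-definable coordinate geometries.*

*Proof.* We first use only Col. Two distinct lines are parallel if and only if they are disjoint and some point o outside both lies on two distinct lines that each meet both. Indeed, this condition makes the two given lines coplanar. Conversely, given distinct parallel lines, choose a point on each and let o be a third point on the line joining these points. This is possible because |F| > 2. So parallelism is definable.

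A tuple b is a frame exactly when no bᵢ with i ≥ 1 can be reached from b₀ by successive moves, possibly trivial, parallel to b₀b₁, …, b₀bᵢ₋₁. Thus P is a concept.

With ε as parameter, we can define moves in the directions eᵢ and eᵢ − eⱼ. The point xᵢeᵢ is the unique point of the i-th axis reachable from x by successive moves in the other d−1 coordinate directions. For i ≠ 1, a move in direction eᵢ − e₁ carries it to the point xᵢe₁ on the first axis. Hence the map

$$c_\varepsilon(x)=(x_1e_1,\dots,x_de_1)$$

is definable from ε. So are the field operations on the axis Fe₁, because

- u = s + t if and only if ue₁ − (se₁ + te₂) ∈ F(e₁ − e₂);
- u = st if and only if 0, e₁ + se₂ and te₁ + ue₂ are collinear.

Since A_b preserves Col, the same formulas with parameter b define a field K_b on the line b₀b₁ and a map c_b. The map ι_b(b₀ + t(b₁−b₀)) = t is a field isomorphism, and ι_b ∘ c_b = A_b⁻¹. In an admissible structure, interpret each extra symbol Y on K_b by Y♯(b₀, b₁, …). This gives the atlas.

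The second assertion is immediate for pure fields. For ordered fields, Bw defines Col. Moreover, t ≥ 0 if and only if Bw(0, te₁, e₁) or Bw(0, e₁, te₁). So Bw defines the order on K_b uniformly in b, and therefore defines ≤♯. Conversely, Bw(p,x,q) holds exactly when p = x = q, or both ≤♯(p,q,p,x) and ≤♯(p,q,x,q) hold. ∎

**Part 1.** If R is defined in G using a finite set S of basic relations, then R is 𝔉-definable and

$$\operatorname{Stab}R\supseteq\bigcap_{U\in S}\operatorname{Stab}U.$$

Conversely, suppose R is 𝔉-definable and this inclusion holds. In the atlas of Lemma 2, the maps g_b with b ∈ P_S are exactly the elements of the intersection. Lemma 1 shows that R is a concept.

**Part 2.** For H ∈ 𝒟, put Ω_H = {hε : h ∈ H}. This is a definable (d+1)-ary relation. Its stabilizer is H, because the affine group acts simply transitively on frames. By part 1,

$$H\in\Phi(G)\iff\Omega_H\in\operatorname{Conc}G.$$

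Together with part 1, this shows that Conc G and Φ(G) determine each other monotonically. Any filter Φ is realized by the structure whose basic relations are Col, the relations Y♯, and the Ω_H for H ∈ Φ.

If G is finitely based, the intersection of the stabilizers of a finite basis generates Φ(G). Conversely, if H generates Φ(G), then Col, the Y♯ and Ω_H generate Conc G. When the language of 𝔉 is finite, these are finitely many concepts, so their definitions involve only finitely many basic relations of G.

**Part 3.** Let α ∈ Aut G. By the fundamental theorem of affine geometry (see [MSS, Lemma 5.2.1]), α = A ∘ σ, where A is affine and σ is a field automorphism acting coordinatewise. Both α and A preserve each Y♯, so σ does too. Taking p = 0 and q = e₁ shows that σ preserves Y. Hence σ ∈ Aut 𝔉, so σ preserves all 𝔉-definable relations, and A ∈ AffAut G. We have shown

$$\operatorname{Aut}G=\operatorname{AffAut}G\circ\operatorname{Aut}\mathfrak F.\tag{1}$$

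In particular Inv(Aut G) = Inv(AffAut G). This set consists of the definable R with Stab R ⊇ AffAut G. Since every member of 𝒟 is a stabilizer, part 1 gives the stated criterion.

Note that AffAut G is the intersection of the members of Φ(G). The criterion therefore holds whenever Φ(G) is principal. This covers the case of finitely many basic relations. It also covers o-minimal and ω-stable 𝔉, where every filter is principal by (F2).

Finally, let 𝔉 be ω-saturated and let H ∈ 𝒟 ∖ Φ(G). The conditions "g ∉ H" and "g ∈ H′", for H′ ∈ Φ(G), are finitely satisfiable. They are therefore realized, so H does not contain AffAut G.

**Part 4.** Semilinear faithfulness implies (∗) by [St, Theorem 6.1]. Next, (∗) implies admissibility, because each Y♯ is definable and affinely invariant. Finally, admissibility passes to ultrapowers by Łoś's theorem, and (1) in all ultrapowers is semilinear faithfulness. ∎

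**Remark.** Every FFD geometry is thus definitionally equivalent to affine or ordered affine geometry with a single extra relation of arity d+1. This arity is optimal. Any d points lie in a hyperplane, and the affine maps fixing that hyperplane pointwise have all nonzero determinants. Hence the group H of affine maps of determinant 1 has the same orbits on d-tuples as the full affine group. The concepts of arity at most d of the corresponding geometry are therefore affinely invariant, and cannot define Ω_H.

## 5. Proof of Theorem C

### 5.1. Reduction to groups

By Theorem B(2), (Fin) says that every filter is principal. Equivalently, 𝒟 satisfies the descending chain condition.

The poset of FFD concept-sets is anti-isomorphic to 𝒟, which is closed under binary intersections. So (Lat) says that any H₁, H₂ ∈ 𝒟 have a least upper bound in 𝒟. By Theorem B(1), the intersection of the corresponding concept-sets is the concept-set given by the filter of common upper bounds of H₁ and H₂. This filter is principal exactly when a least upper bound exists. This proves the first assertion.

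If all filters are principal, then (Lat) holds, and (Erl) holds by Theorem B(3). Row 1 now follows from (F2), or from finiteness of F.

Whether a formula defines a subgroup, and whether one definable subgroup contains another, depend only on the theory of 𝔉. Hence so do (Fin) and (Lat). Rows 4 and 5 therefore follow from rows 2 and 3 and Theorem B(3). It remains to treat rows 2 and 3.

### 5.2. Failure of (Erl) and (Fin)

Write $F^{\times n}$ for the group of nonzero n-th powers. Let p be the residue characteristic for a p-adic field, and let p = 2 for the other fields in rows 2 and 3. We claim that

$$\bigcap_{n\ge1}F^{\times n}=\{1\},\qquad \bigcap_{n\ge1}p^{\mathbb Z}F^{\times n}=p^{\mathbb Z}.\tag{2}$$

If F is a finite extension of ℚₚ, then $F^\times$ is the product of ℤ and a profinite group, and $F^\times/p^{\mathbb Z}$ is profinite. Both groups are residually finite, so in each only the identity is an n-th power for all n. This gives (2). A number field inherits (2) by embedding in a finite extension of ℚ₂.

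For T, suppose x = 2ⁱy²ⁿ with y ∈ T nonzero. The conjugates of y over ℚ(x) are real and have the same 2n-th power, so they lie in {y, −y}. Hence y² ∈ ℚ(x), and x/2ⁱ is an n-th power in ℚ(x). Both statements for T therefore follow from those for number fields.

Let Hₙ ∈ 𝒟 be the group of dilations v ↦ λv with $\lambda\in F^{\times n}$. Let G be a geometry whose filter is generated by the Hₙ. By (2), AffAut G is trivial. But every finite intersection of the Hₙ contains some H_N, which is infinite. So the trivial group does not belong to Φ(G), and (∗) fails by Theorem B(3). Thus (Erl) fails, and hence so does (Fin).

By (1), G has the same automorphisms as the geometry of all definable relations, although it has fewer concepts. So the comparison results of [MSS, §5.1] also fail without finiteness.

### 5.3. Number fields satisfy (Lat)

Let θ be a primitive element of the number field F. Every element of F is definable from θ. By Julia Robinson's theorem [Ro1], ℤ is definable in F, certainly with θ as a parameter.

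Using rational coordinates in the power basis of θ, we obtain a θ-definable surjection ℕ → F. Under it, equality, the field operations and the order (if present) pull back to computable relations. Consequently a relation on F is θ-definable exactly when its pullback is definable in (ℕ, +, ·).

Arithmetic can quantify over finite sequences. So the subgroup J generated by two given members of 𝒟 is defined by some formula φ(x, θ). Also, J is invariant under Aut 𝔉.

The orbit O of θ under Aut 𝔉 is definable. In the unordered case, it is the set of roots in F of the minimal polynomial of θ. In the ordered case it is {θ}, and θ is specified by its position among those roots. Thus "∃y ∈ O φ(x,y)" defines J without parameters, and J is the required least upper bound.

### 5.4. Failure of (Lat) in row 3

Let τ interchange the first two coordinates, and let δ_u = diag(u, u⁻¹, 1, …, 1). Since τδ_uτ = δ_u⁻¹, each subgroup $A\le F^\times$ gives a group

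$$W(A)=\{\delta_u,\ \delta_u\tau:u\in A\}.$$

The definable two-element groups {1, τ} and {1, δₚτ} generate $W(p^{\mathbb Z})$. Each group

$$p^{\mathbb Z}F^{\times n}=\bigcup_{0\le i<n}p^iF^{\times n}$$

is definable. By (2), a least upper bound J ∈ 𝒟 of the two-element groups would satisfy

$$W(p^{\mathbb Z})\subseteq J\subseteq\bigcap_nW(p^{\mathbb Z}F^{\times n})=W(p^{\mathbb Z}).$$

Then $p^{\mathbb Z}=\{u:\delta_u\in J\}$ would be definable. It suffices to show that it is not.

In a finite extension of ℚₚ, every infinite definable subset of the field has nonempty interior, by quantifier elimination [Mac, PR]. So $p^{\mathbb Z}$ is not definable there.

For T and (T, ≤), the next two lemmas finish the proof. Put Σ = Gal(T/ℚ). We use two elementary facts.

- **(T1)** An element x ∈ T is a square in T if and only if σx ≥ 0 for all σ ∈ Σ.
- **(T2)** A number field L ⊂ T is dense in $\mathbb R^{[L:\mathbb Q]}$ under its real embeddings. These embeddings are the restrictions of the elements of Σ.

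**Lemma 3.** *Every Σ-invariant subset of T definable in (T, ≤) is definable in the pure field T.*

*Proof.* For nonzero a ∈ T, put U_a = {σ ∈ Σ : σa > 0}. For an ordered-field formula φ and a tuple x̄ from T, put

$$[\varphi(\bar x)]=\{\sigma\in\Sigma:(T,\le)\models\varphi(\sigma\bar x)\}.$$

Membership in this set depends only on the restriction of σ to ℚ(x̄). By (T2), the set is therefore U_b for some b ≠ 0.

We show by induction on φ that the relation "a ≠ 0 and U_a ⊆ [φ(x̄)]" is definable in the pure field. We may assume that φ is built from polynomial inequalities f(x̄) ≥ 0 using ∧, ∀ and ¬.

For an inequality, we claim that

$$U_a\subseteq[f(\bar x)\ge0]\iff\exists u\,\exists w\ \bigl(f(\bar x)=u^2+aw^2\bigr).$$

The implication ⇐ is clear, as is ⇒ when f(x̄) = 0. Otherwise, f(x̄) is positive at every embedding where a is positive. By (T2), choose w ∈ ℚ(a, x̄) sufficiently close to zero at those embeddings and sufficiently large at the others. Then f(x̄) − aw² is totally positive, and hence a square by (T1).

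In particular, the relation U_b ⊆ U_a is definable. So is U_b ≠ ∅, which says that −b is not a square.

The step for conjunction is immediate. The step for ∀ follows from

$$[\forall y\,\varphi(\bar x,y)]=\bigcap_{y\in T}[\varphi(\bar x,y)],$$

which holds because each σ is surjective.

For negation, observe that U_a ∩ [φ(x̄)] = [a ≥ 0 ∧ φ(x̄)] has the form U_b. Hence U_a ⊆ [¬φ(x̄)] exactly when there is no b ≠ 0 with U_b ≠ ∅, U_b ⊆ U_a and U_b ⊆ [φ(x̄)]. This completes the induction.

If φ defines a Σ-invariant set, that set is {x : U₁ ⊆ [φ(x)]}, since U₁ = Σ. ∎

**Lemma 4.** *The set D = {2ⁿ : n ∈ ℤ} is not definable in T, and hence not in (T, ≤).*

*Proof.* We code finite sets by the positions of conjugates, in the spirit of [Ro2]. Suppose D is definable in T. Then so is the family

$$B_{s,t}=\bigl\{(y,z)\in D^2:(s/y-1)^2+(t/z-1)^2-\tfrac1{16}\text{ is not a square}\bigr\},\qquad s,t\in T.$$

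By (T1), (y,z) belongs to B_{s,t} exactly when some conjugate (σs, σt) lies in the open ellipse with centre (y,z) and semiaxes y/4 and z/4. These ellipses are pairwise disjoint. Since (s,t) has finitely many conjugates, each B_{s,t} is finite.

Conversely, let B ⊆ D² be finite and nonempty. Take a totally real number field of degree at least |B|, and map its set of embeddings onto B. By (T2), choose s and t in this field so that each conjugate of (s,t) lies in the ellipse assigned to it. Then B_{s,t} = B. Also B_{0,0} = ∅. The family thus consists of exactly the finite binary relations on D.

Given a sentence χ in one binary relation symbol, we can now effectively write a field sentence saying:

> There are s, t, s′, t′ such that V = {y : (y,y) ∈ B_{s′,t′}} is nonempty and (V, B_{s,t} ∩ V²) satisfies χ.

It holds in T exactly when χ has a finite model. Finite satisfiability for one binary relation is undecidable by Trakhtenbrot's theorem [Li]. But the first-order theory of the field T is decidable, by Fried, Haran and Völklein [FHV]. This is a contradiction.

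Since D is Σ-invariant, Lemma 3 gives the statement for (T, ≤). ∎

This completes the proof of Theorem C. In each counterexample to (Lat), the two geometries are obtained from affine or ordered affine geometry by adding one relation with just two tuples.

## 6. Proof of Theorem D

Suppose the ordered field 𝔉 satisfies (Fin) in every dimension. Let k be the subfield of elements algebraic over ℚ. Each element of k is definable, by its position among the roots of its minimal polynomial. We show that k is real closed.

Let L/k be finite of degree r. Since k has characteristic zero and is relatively algebraically closed in F, the algebra L′ = L ⊗ₖ F is a field in which L is relatively algebraically closed. A k-basis of L identifies L′ with Fʳ, and the multiplication is definable because its structure constants lie in k.

Through the regular representation, the groups $(L')^{\times n!}$ form a descending chain of definable subgroups of GL_r(F), and hence of Aff_d(F) for d = max(r, 2). By §5.1 this chain stabilizes. So there is N ≥ 1 such that

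$$(L')^{\times N}=(L')^{\times Nn}\qquad\text{for all }n\ge1.$$

For nonzero x ∈ L and n ≥ 1, we can therefore write $x^N=y^{Nn}$ with y ∈ L′. The element y is algebraic over L, so it belongs to L. Thus x = ζyⁿ, with y ∈ L and ζ a root of unity.

Let k′ be obtained from k by adjoining all roots of unity, and let E be any finite extension of k′. For nonzero x ∈ E, apply the preceding conclusion to L = k(x). Since ζ is an n-th power in k′, we see that every element of E is an n-th power in E, for every n.

Suppose k′ had a nontrivial finite Galois extension E′. Choose a subgroup of prime order ℓ in its Galois group, with fixed field E. By Kummer theory, E′ is obtained from E by adjoining an ℓ-th root of an element of E. All such roots already lie in E, a contradiction.

Hence k′ is algebraically closed, and the absolute Galois group of k is abelian. The real closure of k is then Galois over k. A real closure has no nontrivial automorphism over its base field, so it equals k.

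The last assertion of the theorem follows from this and row 1 of Theorem C. ∎
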